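\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\ta}{\tilde\alpha_0}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\FF}{F_{\beta,\kappa}}
\newcommand{\GG}{G_{\eps,\delta,\kappa}}

\begin{document}
\title{Boundary layers and stripes in one dimensional spin orbit coupled Bose-Einstein condensates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aftalion and Rodiac proved that minimizers of a one dimensional Gross-Pitaevskii energy with spin orbit coupling form a boundary layer when the coupling is weak, and periodic stripes when it is strong. We give a short, self-contained proof of their theorems. The energy of the phase is an explicit constant plus a nonnegative excess. This excess and the energy of the density absorb the coupling between phase and density, and Gronwall's lemma then gives the limiting profile in every regime. The argument also removes one hypothesis from the theorem on stripes.
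\end{abstract}

\section{Introduction}
This paper is concerned with the following model for stripes in a two component condensate:
\begin{equation}\label{G}
\GG(v,\ph)=\int_0^1\Big(\frac{v'^2}{2}+\frac{(1-v^2)^2}{4\eps^2}+\frac{v^2\ph'^2}{8}
+\frac{\delta}{8\eps^2}v^4\sin^2\ph-\frac\kappa2v^2\ph'\Big)dx,
\end{equation}
where $\int_0^1v^2=1$ and $\ph(0)=0$. The two wave functions are $v\cos(\ph/2)$ and $v\sin(\ph/2)$. The positive parameters $\eps$, $\delta$ and $\kappa$ govern, respectively, the self interaction, the repulsion between the components and the spin orbit coupling. We let $\eps\to0$, allow $\delta$ and $\kappa$ to vary with $\eps$, and put
\[
\beta=\frac{\eps}{\sqrt\delta},\qquad \tk=\kappa\beta .
\]
In the regimes considered here $v$ is close to $1$, which leads to the auxiliary energy
\begin{equation}\label{F}
\FF(\ph)=\GG(1,\ph)=\frac18\int_0^1\Big(\ph'^2+\frac{\sin^2\ph}{\beta^2}\Big)dx-\frac\kappa2\ph(1).
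\end{equation}
Aftalion and Rodiac \cite{AR} showed that minimizers of both energies change shape at $\tk=1/\pi$. Below this value, $\ph$ is negligible outside a layer of width $\beta$ at $x=1$. Above it, $\ph$ crosses a number of order $1/\beta$ of multiples of $\pi$. Our purpose is to give a simpler proof of these results.

\subsection{Physical and mathematical background}
Striped ground states of spin orbit coupled condensates appear in the computations of \cite{WGJZ,AM}. Without the coupling, and with a prescribed mass for each component, segregation is governed by a perimeter functional \cite{ARL,GRL,GM}. The coupling can make interfaces favourable, and \eqref{G} was introduced in \cite{AR} to study this effect. As far as we know, that paper contains the only earlier proof of the theorems below.

The energy \eqref{F} also describes a chiral magnet. In that setting the periodic state goes back to Dzyaloshinskii \cite{D}; see \cite[Section 4.2]{RSN} for the optimization of its period. The boundary layer is the edge wall of Rohart and Thiaville \cite{RT}. Muratov and Slastikov \cite[Section 3.2]{MS} proved its minimality on a half line by the Modica-Mortola completion of the square \cite{M}.

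\subsection{Main results}
We minimize $\FF$ in $\mathcal J=\{\ph\in H^1(0,1):\ph(0)=0\}$. We minimize $\GG$ in the set $\mathcal I$ of pairs such that $v\in H^1(0,1)$, $\int_0^1v^2=1$, $\ph\in H^1_\loc(\{v\ne0\})$, $v\ph'\in L^2$ and $\ph(0)=0$. Terms containing $\ph$ count as zero where $v=0$. Since $v$ and $|v|$ have the same energy, we take $v\ge0$, as in \cite{AR}.

There are two limiting profiles. For $\tk\le1/\pi$, let
\begin{equation}\label{psi0}
\psi_0(x)=2\arctan\Big[\tan\Big(\frac{\arcsin(2\tk)}2\Big)e^{-x}\Big].
\end{equation}
For $\tk>1/\pi$, define $\ta>0$ by
\begin{equation}\label{alpha}
\int_0^{\pi/2}\sqrt{\ta^2+\sin^2y}\,dy=\tk\pi .
\end{equation}
The integral is continuous and strictly increasing in $\ta$, equals $1$ at $0$, and is at least $\ta\pi/2$. So \eqref{alpha} has exactly one positive root, and $\ta\le2\tk$. Let $\ph_0$ solve
\begin{equation}\label{phi0}
\ph_0''=\sin\ph_0\cos\ph_0,\qquad \ph_0(0)=0,\qquad \ph_0'(0)=\ta .
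\end{equation}
Unless another set is named, $C^n_\loc$ stands for $C^n_\loc([0,\infty))$. The first two theorems describe the auxiliary problem as $\beta\to0$.

\begin{theorem}\label{T1}
Let $\tk\le1/\pi$. Then $\FF$ has exactly one minimizer $\ph_\beta$ in $\mathcal J$. It satisfies $0<\ph_\beta<\pi/2$ on $(0,1]$ and
\begin{equation}\label{decay}
\ph_\beta(x)<2\arctan\Big[\tan\Big(\frac{\ph_\beta(1)}2\Big)e^{(x-1)/\beta}\Big]\quad\text{for }0\le x<1,
\end{equation}
and $\ph_\beta\to0$ in $C^\infty_\loc([0,1))$ as $\beta\to0$.
\begin{itemize}
\item[i)] If $\tk$ is fixed, then $\ph_\beta(1-\beta x)\to\psi_0(x)$ in $C^\infty_\loc$. In particular $\ph_\beta(1)\to\arcsin(2\tk)$. For every $n$,
\[
\FF(\ph_\beta)=\frac{1-\sqrt{1-4\tk^2}}{4\beta}-\frac{\tk}{2\beta}\arcsin(2\tk)+o(\beta^n).
\]
\item[ii)] If $\tk\to0$, then $\ph_\beta(1-\beta x)/(2\kappa\beta)\to e^{-x}$ in $C^\infty_\loc$. In particular $\ph_\beta(1)\sim2\kappa\beta$. Moreover $\FF(\ph_\beta)\sim-\kappa^2\beta/2$.
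\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Fix $\tk>1/\pi$, and let $\ph_\beta$ minimize $\FF$ in $\mathcal J$. Then $\ph_\beta(\beta x)\to\ph_0(x)$ in $C^\infty_\loc$ and
\[
\FF(\ph_\beta)=-\frac{\ta^2}{8\beta^2}+O\Big(\frac1\beta\Big).
\]
For small $\beta$, the function $\ph_\beta$ takes the value $\pi$ at exactly one point $T\in(0,1)$, and $\ph_\beta(x+T)=\pi+\ph_\beta(x)$ on $[0,1-T]$. The number of periods $N=\lfloor1/T\rfloor$ satisfies $c/\beta\le N\le C/\beta$, with $0<c<C$ independent of $\beta$.
\end{theorem}

The main theorem concerns the full energy.

\begin{theorem}\label{T3}
Let $(v_\eps,\ph_\eps)$ minimize $\GG$ in $\mathcal I$, and let $\eps\to0$.
\begin{itemize}
\item[a)] Suppose that $\kappa$ is bounded and $\delta$ is fixed. Then $\|v_\eps-1\|_\infty=O(\eps^2)$ and
\[
\GG(v_\eps,\ph_\eps)=-\frac{\kappa^2\eps}{2\sqrt\delta}\big(1+O(\eps^2)\big).
\]
Both $\ph_\eps(1)$ and $\|\ph_\eps\|_\infty$ equal $2\kappa\beta(1+o(1))$, and $\ph_\eps(1-\beta x)/(2\kappa\beta)\to e^{-x}$ in $C^1_\loc$.
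\item[b)] Suppose that $\tk<1/\pi$ is fixed, $\eps^2=o(\delta)$ and $\delta=o(\eps)$. Then $\|v_\eps-1\|_\infty=o(\delta^{1/4})$ and
\[
\GG(v_\eps,\ph_\eps)=\frac{\sqrt\delta}{\eps}\Big(\frac{1-\sqrt{1-4\tk^2}}4-\frac{\tk}2\arcsin(2\tk)\Big)(1+o(1)).
\]
Both $\ph_\eps(1)$ and $\|\ph_\eps\|_\infty$ tend to $\arcsin(2\tk)$, and $\ph_\eps(1-\beta x)\to\psi_0(x)$ in $C^1_\loc$.
\item[c)] Suppose that $\tk>1/\pi$ is fixed, $\eps^2=o(\delta)$ and $\delta=o(\eps)$. Then $\|v_\eps-1\|_\infty=o(\delta^{1/4})$,
\[
\GG(v_\eps,\ph_\eps)=-\frac{\ta^2\delta}{8\eps^2}\big(1+O(\beta)\big),
\]
and $\ph_\eps(\beta x)\to\ph_0(x)$ in $C^1_\loc$.
\end{itemize}
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{AR}, with some gains. The convergence in c) is proved there under the further assumption $\delta=O(\eps^{3/2})$. The bound on $v_\eps-1$ in c) improves their $C\sqrt{\delta/\eps}$, since $\delta^{1/4}=\sqrt\beta\sqrt{\delta/\eps}$. The errors $O(\eps^2)$ in a) replace $o(\eps)$. Finally, Theorem \ref{T1} includes $\tk=1/\pi$, where the shape of the minimizer was left open.

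\subsection{Ideas of the proofs}
To treat stripes, \cite{AR} completes a square on a half period of the minimizer, using its unknown slope $\ph'(0)$, and then optimizes the energy per period over that slope. This relies on exact periodicity, which is lost when $v\not\equiv1$. For the full energy they therefore use a gluing construction, extract a limit, and identify its slope by averaging over long intervals.

We instead complete the square with the known constant $\ta$, on the whole interval and for every competitor. Condition \eqref{alpha} says that the cross term is then the derivative of a periodic function $P$ of the phase. This device is classical: $P$ is the one dimensional corrector of Lions, Papanicolaou and Varadhan \cite{LPV} for the equation $(P'+2\tk)^2-\sin^2y=\ta^2$. Below the threshold we replace $\ta$ by $0$, which gives the computation of \cite{MS,AR}.

The simplification comes from keeping the remainder $X$ of this identity and working only with it. In Section \ref{S2} we show that $\inf X=o(\tk^2)$, and that this size of $X$ determines the profile. In Section \ref{S3} we absorb the coupling with $v$ into $X$ and the energy of $v$. Thus we need no count of transitions, optimization over periods, gluing, or extraction of limits, and we never use the Euler-Lagrange equation for $v$. The proof of Theorem \ref{T3} does not depend on Theorems \ref{T1} and \ref{T2}.

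From \cite{AR} we keep the rewriting \eqref{positive} of the energy, and the use of the first integral \eqref{first} for uniqueness and for \eqref{decay}. These steps are proved below as well.

\section{The auxiliary problem: minimizers of $\FF(\ph)$}\label{S2}
Set $L=1/\beta$, $b=2\tk$ and $\theta(t)=\ph(\beta t)$. Then $\theta$ ranges over $\mathcal H=\{\theta\in H^1(0,L):\theta(0)=0\}$, and
\[
8\beta\FF(\ph)=Q(\theta)-2b\,\theta(L),\qquad Q(\theta)=\int_0^L(\theta'^2+\sin^2\theta).
\]
We define a number $a$, a function $q$ and a model profile $g$ by
\[
\begin{array}{llll}
a=0,& q(y)=\operatorname{sgn}(y)\,|\sin y|,& g(t)=\psi_0(L-t)&\quad\text{if }b\le2/\pi,\\[4pt]
a=\ta,& q(y)=\sqrt{a^2+\sin^2y},& g(t)=\ph_0(t)&\quad\text{if }b>2/\pi.
\end{array}
\]
In both cases $q$ is $1$-Lipschitz, $q^2=a^2+\sin^2$, and on $[0,L]$
\begin{equation}\label{g}
g'=q(g),\qquad g''=\sin g\cos g,\qquad |\sin g|\le g'\le3b .
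\end{equation}
Indeed $g'=\sin g\le b$ in the first case, and $g'\le a+1\le3b$ in the second.

Let $P(y)=\int_0^y(q-b)$. Expanding the square gives, for every $\theta\in\mathcal H$,
\begin{equation}\label{square}
\theta'^2+\sin^2\theta-2b\theta'=(\theta'-q(\theta))^2+2\,(P(\theta))'-a^2 .
\end{equation}
The function $P$ attains its minimum $m$ on $\mathbb R$. For $b>2/\pi$ this is because $P$ is $\pi$-periodic, by \eqref{alpha}. For $b\le2/\pi$ it is checked in Lemma \ref{Lsub}. Integrating \eqref{square}, we obtain
\begin{equation}\label{identity}
8\beta\FF(\ph)=E_0+X(\theta),\qquad E_0=2m-a^2L,
\end{equation}
where the \emph{excess}
\[
X(\theta)=\int_0^L(\theta'-q(\theta))^2+2\big(P(\theta(L))-m\big)
\]
is a sum of two nonnegative terms. We write $X_0=\inf_{\mathcal H}X$.

The next lemma gives the limiting profile in all three theorems. The weight $\rho$ will be $1$ in this section and the density in the next one.

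\begin{lemma}\label{Lprofile}
Let $L\to\infty$, with $b$ allowed to vary. Let $\theta\in\mathcal H$ and $\rho\in C([0,L])$ satisfy $X(\theta)=o(b^2)$, $\|\rho-1\|_\infty\to0$ and, in the sense of distributions,
\begin{equation}\label{EL}
\big(\rho(\theta'-b)\big)'=\rho^2\sin\theta\cos\theta .
\end{equation}
Let $I\subset[0,L]$ be an interval of fixed length containing a point at which $\theta-g=o(b)$. Then $\|\theta-g\|_{C^1(I)}=o(b)$.
\end{lemma}

\begin{proof}
The difference $z=\theta-g$ satisfies $|z'|\le|z|+|\theta'-q(\theta)|$, and the last term is $o(b)$ in $L^2$. Gronwall's lemma gives $\|z\|_{L^\infty(I)}=o(b)$, hence also $\|z'\|_{L^2(I)}=o(b)$. Consequently
\[
h=\rho(\theta'-b)-(g'-b)=\rho z'+(\rho-1)(g'-b)
\]
is $o(b)$ in $L^2(I)$. By \eqref{g} and \eqref{EL}, $h$ is $C^1$ and $|h'|\le\rho^2|z|+3b|\rho^2-1|=o(b)$ on $I$. So $h$ is $o(b)$ uniformly on $I$. It follows that $z'$ is continuous and uniformly $o(b)$ on $I$.
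\end{proof}

For Theorems \ref{T1} and \ref{T2} only, we need some standard facts. The direct method gives a minimizer of $\FF$. After rescaling, it solves $\theta''=\sin\theta\cos\theta$ with $\theta'(L)=b$. Thus $\theta'^2=s^2+\sin^2\theta$ with $s=\theta'(0)$, and $s\ne0$ because $\theta\not\equiv0$. Hence $\theta'$ never vanishes, and it has the sign of $b$:
\begin{equation}\label{first}
\theta'=\sqrt{s^2+\sin^2\theta},\qquad s>0,\qquad s^2+\sin^2\theta(L)=b^2 .
\end{equation}
Also, each derivative of a solution of $\theta''=\sin\theta\cos\theta$ is a fixed polynomial in $\theta'$, $\sin\theta$ and $\cos\theta$. So two solutions with bounded slopes satisfy, pointwise,
\begin{equation}\label{smooth}
|\theta_1^{(n)}-\theta_2^{(n)}|\le C_n\big(|\theta_1-\theta_2|+|\theta_1'-\theta_2'|\big).
\end{equation}

\subsection{The case $\kappa\le\frac1{\pi\beta}$}
Here $b\le2/\pi$. Put $y_0=\arcsin b=g(L)$ and $\gamma=1-b\pi/2\ge0$. Note that $\cos y_0\ge\sqrt{1-4/\pi^2}>3/4$, so $y_0<\pi/4$.

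\begin{lemma}\label{Lsub}
The minimum of $P$ is $m=P(y_0)=1-\sqrt{1-b^2}-b\arcsin b<0$, and
\begin{equation}\label{growth}
P(y)-m\ge\begin{cases}(y-y_0)^2/4&\text{if }|y|\le\pi/2,\\ \gamma|y|/\pi&\text{if }|y|\ge\pi/2.\end{cases}
\end{equation}
Moreover $X_0\le4b^2(L+1)e^{-2L}$.
\end{lemma}

\begin{proof}
On $[-\pi,\pi]$ we have $P(y)=1-\cos y-by$, so $P'(y_0)=0$. For $|y|\le\pi/2$ and $0\le\sigma\le1$, concavity gives $\cos(y_0+\sigma(y-y_0))\ge\frac34(1-\sigma)$. By Taylor's formula,
\[
P(y)-P(y_0)\ge\frac34(y-y_0)^2\int_0^1(1-\sigma)^2\,d\sigma=\frac{(y-y_0)^2}4 .
\]
In particular $P(y_0)<P(0)=0$. On $[\pi/2,\pi]$, the concave function $1-\cos y$ lies above its chord $2y/\pi$, so
\begin{equation}\label{chord}
P(y)\ge2\gamma y/\pi\ge0\qquad\text{for }\pi/2\le y\le\pi .
\end{equation}
If $n\pi\le y\le(n+1)\pi$ with $n\ge1$, then $P(y)=P(y-n\pi)+2n\gamma\ge P(y_0)+\gamma y/\pi$. Finally $P(-y)\ge P(y)$ for $y\ge0$. This proves \eqref{growth} with $m=P(y_0)$.

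To bound $X_0$, take $\theta=g-\eta$ with $\eta=g(0)\le2be^{-L}$. Since $q$ is $1$-Lipschitz, $|\theta'-q(\theta)|\le\eta$ and $P(y_0-\eta)-m\le\eta^2/2$. Hence $X(\theta)\le(L+1)\eta^2$.
\end{proof}

The explicit formulas for $m$ and $\psi_0$ show that
\begin{equation}\label{smallb}
2m=-b^2+O(b^4)\quad\text{and}\quad\psi_0(x)/b\to e^{-x}\ \text{ in }C^\infty_\loc\qquad\text{as }b\to0 .
\end{equation}

\begin{lemma}\label{Lcoercive}
Suppose that $\gamma$ is bounded away from $0$. Then $Q(\theta)\le C(X(\theta)+b^2)$ for every $\theta\in\mathcal H$. If $X(\theta)=o(b^2)$, then both $\theta(L)$ and $\|\theta\|_\infty$ equal $y_0+o(b)$.
\end{lemma}

\begin{proof}
From \eqref{growth} and \eqref{identity} we get, respectively,
\[
|\theta(L)-y_0|\le\sqrt{2X}+\frac{\pi X}{\gamma},\qquad
Q=2(1-\cos y_0)+X+2b\,(\theta(L)-y_0).
\]
Since $1-\cos y_0\le b^2$, the claims on $Q$ and $\theta(L)$ follow. Now let $X=o(b^2)$ and $M=\|\theta\|_\infty\ge\theta(L)$. Then
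\[
\int_0^M|\sin y|\,dy\le\int_0^L|\theta'\sin\theta|\le\frac Q2=\int_0^{y_0}\sin y\,dy+o(b^2).
\]
As $\sin y\ge b$ on $[y_0,y_0+\pi/4]$, this forces $M\le y_0+o(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\theta$ be a rescaled minimizer. It is increasing by \eqref{first}. Suppose that $\theta(L)\ge\pi/2$, and let $y=\min(\theta(L),\pi)=\theta(t_1)$. By \eqref{square}, \eqref{first} and \eqref{chord}, the energy of $\theta$ on $(0,t_1)$ is
\[
\int_0^{t_1}(\theta'-\sin\theta)^2+2P(y)>0 .
\]
Replacing $\theta$ by $(\theta-y)^+$ removes this energy and preserves the rest, because either $t_1=L$ or $y=\pi$. This contradicts minimality. Hence $0<\theta<\pi/2$ on $(0,L]$.

If two minimizers had different slopes $s$, the one with larger $s$ would have the larger value $\theta(L)$, since $L=\int_0^{\theta(L)}(s^2+\sin^2y)^{-1/2}dy$. This is incompatible with $s^2+\sin^2\theta(L)=b^2$ and $\theta(L)<\pi/2$. So the minimizer is unique.

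By \eqref{first}, $(\log\tan(\theta/2))'=\theta'/\sin\theta>1$ on $(0,L]$. Integration up to $L$ gives \eqref{decay}, and so $\theta(t)\le2e^{t-L}$. Since $\theta$ is convex, $\theta'(t)\le\theta(t+1)$ for $t\le L-1$. Then \eqref{smooth} with $\theta_2=0$ yields $|\ph_\beta^{(n)}(x)|\le C_n\beta^{-n}e^{(x-1)/\beta}$ on $[0,1-\beta]$. Thus $\ph_\beta\to0$ in $C^\infty_\loc([0,1))$.

Finally, $X(\theta)=X_0=o(b^2\beta^n)$ for all $n$, by Lemma \ref{Lsub}. So \eqref{identity} and \eqref{smallb} give both energy expansions. By \eqref{growth}, $|\theta(L)-g(L)|\le\sqrt{2X_0}=o(b)$. Lemma \ref{Lprofile}, on intervals ending at $L$, and \eqref{smooth} then show that $(\theta(L-\cdot)-\psi_0)/b\to0$ in $C^\infty_\loc$. This proves i) and, with \eqref{smallb}, ii).
\end{proof}

\subsection{The case $\kappa>\frac1{\pi\beta}$}
The profile $g$ cancels the first term of $X$. A slight dilation cancels the second at little cost.

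\begin{lemma}\label{Lsuper}
If $b>2/\pi$, then $X_0\le\pi^2(1+a^{-2})/L$.
\end{lemma}

\begin{proof}
Since $g'=q(g)\ge a$ on $[0,\infty)$ and $P$ is $\pi$-periodic, there is $\lambda\in[1,1+\pi/(aL)]$ with $P(g(\lambda L))=m$. The function $\theta(t)=g(\lambda t)$ satisfies $\theta'-q(\theta)=(\lambda-1)q(\theta)$. Hence $X(\theta)\le(\lambda-1)^2(1+a^2)L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A rescaled minimizer has $X(\theta)=X_0=O(\beta)$, so \eqref{identity} gives the energy expansion. As $\theta(0)=g(0)$, Lemma \ref{Lprofile} and \eqref{smooth} give $\theta\to\ph_0$ in $C^\infty_\loc$. Both functions are strictly increasing, and $\ph_0(\tau)=\pi$ for some $\tau>0$. So for small $\beta$ the point $T$ exists and is unique, $T/\beta\to\tau$, and $\beta N\to1/\tau$. The functions $\theta$ and $\theta(\cdot+T/\beta)-\pi$ solve the differential equation in \eqref{first} and vanish at $0$. They therefore coincide.
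\end{proof}

\section{The full energy $\GG(v,\ph)$}\label{S3}
We now assume the hypotheses of a), b) or c). In each case
\[
L\to\infty\qquad\text{and}\qquad\kappa^2\eps\to0,
\]
since $\kappa^2\eps=\tk^2\delta/\eps$. In a) we have $b=O(\eps)$, so $\gamma$ is bounded away from $0$ in both a) and b). Constants may depend on $\delta$ and the bound for $\kappa$ in a), and on $\tk$ in b) and c). Throughout, $\eps$ is small.

\subsection{Estimates for minimizers of $\GG(v,\ph)$}
Set $w(t)=v(\beta t)$, $\rho=w^2$, and
\[
D=\int_0^L\Big(4w'^2+\frac2\delta(\rho-1)^2\Big),\qquad\mu=\|\rho-1\|_\infty .
\]
A change of variables and the constraint $\int_0^L\rho=L$ give
\begin{align}
8\beta\GG(v,\ph)&=D+\int_0^L\big(\rho\theta'^2+\rho^2\sin^2\theta-2b\rho\theta'\big)\label{rescaled}\\
&=D+\int_0^L\big(\rho(\theta'-b)^2+\rho^2\sin^2\theta\big)-b^2L.\label{positive}
\end{align}

\begin{lemma}\label{Ldensity}
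If $(v,\ph)\in\mathcal I$ and $\GG(v,\ph)\le0$, then $\|v-1\|_\infty^2\le\sqrt\delta\,D\le4\kappa^2\eps$.
\end{lemma}

\begin{proof}
By the constraint, $w=1$ at some point. Since $|w-1|\le|\rho-1|$,
\[
\|w-1\|_\infty^2\le2\int_0^L|\rho-1|\,|w'|\le\sqrt\delta\,D .
\]
By \eqref{positive}, $D\le b^2L=4\kappa^2\eps/\sqrt\delta$.
\end{proof}

Since $\GG(1,0)=0$, only such pairs matter in the minimization. They satisfy $\frac12\le v\le2$ and $\mu\le3\|v-1\|_\infty\to0$. For fixed $\eps$ they are bounded in $H^1\times H^1$, by \eqref{positive}, so a minimizer exists by the direct method. From now on $(v,\ph)$ is any minimizer and $X=X(\theta)$. We have $\theta\in\mathcal H$, and varying $\theta$ in \eqref{positive} gives \eqref{EL}.

\begin{proposition}\label{Pmain}
Let $\omega=(\mu+\delta b^2)b^2$ in cases a) and b), and $\omega=\delta L$ in case c). Then
\begin{equation}\label{main}
D+X+\big|8\beta\GG(v,\ph)-E_0\big|\le C(\omega+X_0)=o(b^2).
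\end{equation}
\end{proposition}

\begin{proof}
By \eqref{identity} and \eqref{rescaled}, $8\beta\GG(v,\ph)=E_0+D+X+R$, where
\[
R=\int_0^L(\rho-1)f,\qquad f=\theta'^2-2b\theta'+(\rho+1)\sin^2\theta .
\]
We claim that
\begin{equation}\label{absorb}
|R|\le\tfrac12(D+X)+C\omega .
\end{equation}

In cases a) and b), we use $2b|\rho-1||\theta'|\le(\rho-1)^2/\delta+\delta b^2\theta'^2$ and $\rho+1\le3$, and then Lemma \ref{Lcoercive}:
\[
|R|\le\tfrac12D+(3\mu+\delta b^2)\,Q(\theta)\le\tfrac12D+C(\mu+\delta b^2)(X+b^2).
\]
Since $\mu\to0$ and $\delta b^2=4\kappa^2\eps^2\to0$, we obtain \eqref{absorb} and $\omega=o(b^2)$.

In case c), $b$ is fixed and $q$ is bounded, so $|f|\le2(\theta'-q(\theta))^2+C$. By Young's inequality,
\[
|R|\le2\mu X+C\int_0^L|\rho-1|\le2\mu X+\tfrac12D+C\delta L .
\]
This is again \eqref{absorb}, and $\omega=\delta^{3/2}/\eps\to0$.

Comparing with the pairs $(1,\tilde\ph)$, $\tilde\ph\in\mathcal J$, we conclude that
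\[
\tfrac12(D+X)-C\omega\le8\beta\GG(v,\ph)-E_0\le X_0 .
\]
As $X_0=o(b^2)$ by Lemmas \ref{Lsub} and \ref{Lsuper}, this proves \eqref{main}.
\end{proof}

\subsection{Convergence of minimizers}
\begin{proof}[Proof of Theorem \ref{T3}]
\emph{The phase.} We know that $X=o(b^2)$, that $\mu\to0$ and that \eqref{EL} holds. In case c), $\theta(0)=g(0)$, and Lemma \ref{Lprofile} gives $\theta\to\ph_0$ in $C^1_\loc$. In cases a) and b), Lemma \ref{Lcoercive} shows that $\ph(1)$ and $\|\ph\|_\infty$ equal $\arcsin b+o(b)$, as required. In particular $\theta(L)-g(L)=o(b)$. Lemma \ref{Lprofile} then gives $(\theta(L-\cdot)-\psi_0)/b\to0$ in $C^1_\loc$. This is the convergence stated in b) and, by \eqref{smallb}, in a).

\emph{Density and energy in cases b) and c).} Here $b$ is fixed, so \eqref{main} gives $D\to0$. By Lemma \ref{Ldensity}, $\|v-1\|_\infty=o(\delta^{1/4})$. By \eqref{main} again,
\[
\GG(v,\ph)=-\frac{a^2}{8\beta^2}+\frac{m+o(1)}{4\beta}.
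\]
In b), $a=0$ and $m<0$ is given by Lemma \ref{Lsub}. In c), $a=\ta$. Both expansions follow.

\emph{Density and energy in case a).} Here $\delta$ is fixed, $b=O(\eps)$, and $X_0=O(\eps^2b^2)$ by Lemma \ref{Lsub}. Hence $\omega+X_0\le C(\mu+\eps^2)b^2$. Lemma \ref{Ldensity} and \eqref{main} give
\[
\mu^2\le9\sqrt\delta\,D\le C(\mu+\eps^2)\eps^2,
\]
so that $\|v-1\|_\infty\le\mu=O(\eps^2)$. Inserting this in \eqref{main} and using \eqref{smallb}, we find
\[
\GG(v,\ph)=\frac{2m+O(\eps^2b^2)}{8\beta}=-\frac{\kappa^2\eps}{2\sqrt\delta}\big(1+O(\eps^2)\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} A. Aftalion and P. Mason, Phase diagrams and Thomas-Fermi estimates for spin-orbit coupled Bose-Einstein condensates under rotation, arXiv:1304.2178.

\bibitem{AR} A. Aftalion and R. Rodiac, One dimensional phase transition problem modelling striped spin orbit coupled Bose-Einstein condensates, arXiv:1710.03644.

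\bibitem{ARL} A. Aftalion and J. Royo-Letelier, A minimal interface problem arising from a two component Bose Einstein condensate via $\Gamma$-convergence, arXiv:1304.6650.

\bibitem{D} I. E. Dzyaloshinskii, Theory of helicoidal structures in antiferromagnets. III, \emph{Sov. Phys. JETP} 20 (1965), 665.

\bibitem{GM} M. Goldman and B. Merlet, Phase segregation for binary mixtures of Bose-Einstein condensates, arXiv:1505.07234.

\bibitem{GRL} M. Goldman and J. Royo-Letelier, Sharp interface limit for two components Bose-Einstein condensates, arXiv:1401.1727.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, Homogenization of Hamilton-Jacobi equations, unpublished manuscript, 1987.

\bibitem{M} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\bibitem{MS} C. B. Muratov and V. V. Slastikov, Domain structure of ultrathin ferromagnetic elements in the presence of Dzyaloshinskii-Moriya interaction, arXiv:1609.00841.

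\bibitem{RT} S. Rohart and A. Thiaville, Skyrmion confinement in ultrathin film nanostructures in the presence of Dzyaloshinskii-Moriya interaction, \emph{Phys. Rev. B} 88 (2013), 184422.

\bibitem{RSN} C. Ross, N. Sakai and M. Nitta, Exact ground states and domain walls in one dimensional chiral magnets, \emph{J. High Energy Phys.} 12 (2021), 163.

\bibitem{WGJZ} C. Wang, C. Gao, C.-M. Jian and H. Zhai, Spin-orbit coupled spinor Bose-Einstein condensates, \emph{Phys. Rev. Lett.} 105 (2010), 160403.
\end{thebibliography}
\end{document}
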